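\documentclass[peerreview]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title{The Size of Optimal Sequence Sets for Multicell CDMA Systems with Multipath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a synchronous CDMA uplink with $B \geq 3$ cells and $U$ users per cell, the high-SNR sum rate of a sequence allocation is set by the number of sequences per chip that the base stations can separate. This number is at most $BU/(U+1)$. With processing gain $N$ and $L \geq 3$ paths on each link, the best allocation is shown to miss this limit by a fraction of exact order $\max\{N^{-1/M}, L^{-1/(M-1)}\}$, where $M=(BU-1)(B-2)-1$. The converse allows sequences that span any number of symbols. The case $U=1$, $L=N$ determines the order of the channel diversity needed for vector space interference alignment among any fixed number of users; for four or more users the known converse decayed as $N^{-1/2}$. For $L=N$ it is also shown that $K$ single-user cells retain a constant fraction of the limit only if $N$ is exponential in $K^2$, and that such an $N$ is enough. The first result follows by writing a direct channel as a quotient of two polynomials of low degree in the cross channels. The second follows from a Welch bound for networks.
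\end{abstract}

\section{Introduction}
\label{Introduction}

Take a synchronous code-division multiple access (CDMA) uplink made of $B \geq 3$ cells. Each cell has one base station and $U \geq 1$ users, so there are $K=BU$ users in all. We write $k \in i$ when user $k$ belongs to cell $i$. The processing gain is $N$, and every link has $L$ resolvable paths, where $3 \leq L \leq N$. The link from user $k$ to base station $i$ is described by a polynomial $h_{ik}(z)$ of degree at most $L-1$. Its complex coefficients are the taps. The taps of all the links have a joint density and are known to the designer.

With a cyclic prefix, whose cost we ignore, the link multiplies the chip at frequency $x$ by $h_{ik}(x)$. Here $x$ runs over the set $\Omega$ of $N$th roots of unity. User $k$ may employ several sequences, and these may extend over $T$ symbols. If they form the columns of $S_k$, base station $i$ receives
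\[
  Y_i = \sum_{k=1}^K h_{ik} S_k X_k + Z_i \in \C^{NT},
\]
where $X_k$ is the vector of data symbols, $Z_i$ is white Gaussian noise, and $h_{ik}$ acts as a diagonal matrix.

For one cell without multipath, sequence design is well understood. Welch-bound equality (WBE) sequences and their generalization to unequal users are optimal \cite{RupMas}, \cite{VisAna}, \cite{Gue}. Sundaresan and Padakandla \cite{SunPad} show that $2N-1$ distinct sequences are enough, and that $N$ orthogonal ones are enough if a few users signal in more than one dimension. They name multipath among the limitations of that model.

With several base stations the problem changes in kind, because each sequence reaches every base station through a different channel. Let $d$ be the largest number of sequences per chip that can be separated at their own base stations (Definition \ref{allocation}). It is the best coefficient of $\log \mathrm{SNR}$ that sequence design can give to the sum rate. Orthogonal sharing gives $d \geq 1$. Interference alignment \cite{CadJaf}, \cite{SuhTse}, \cite{SriYu} approaches the upper limit
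\[
  d_{\max} = \frac{BU}{U+1}
\]
when $L=N \to \infty$. The known constructions need very long sequences, and the question is whether this can be avoided. We study it in two forms.

{\bf Problem I}: Fix the network. How fast does the loss $\varepsilon = 1-d/d_{\max}$ vanish as $N$ and $L$ grow? For $U=1$ and $L=N$ the following is known.
\begin{itemize}
\item The construction of Cadambe and Jafar \cite{CadJaf} gives $\varepsilon = O(N^{-1/M})$, with $M=(K-1)(K-2)-1$;
\item for $K=3$, Bresler and Tse \cite{BreTse} show that the order $1/N$ is correct;
\item for $K \geq 4$, Li and \"Ozg\"ur \cite{LiOzg} show that $\varepsilon$ is at least of order $N^{-1/2}$, and at least of order $N^{-1/4}$ as long as $N$ is below the order of $2^{(K-2)(K-3)}$.
\end{itemize}
The last item is the best converse known to us. It leaves open whether the exponent depends on the number of users at all.

{\bf Problem II}: Let the network grow. How large must $N$ be if $d$ is to remain proportional to the number of cells? The construction in \cite{CadJaf} works when $\ln N$ is of order $K^2$. A lower bound on $\varepsilon$ that tends to zero with $N$ does not say whether this is necessary.

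In this paper we solve Problem I, up to factors that depend only on $K$, for all $B$, $U$, $N$ and $L$. Put
\begin{equation}
\label{MandGamma}
  M = (K-1)(B-2)-1, \qquad
  \Gamma = \min \left\{ N^{1/M},\; L^{1/(M-1)} \right\}.
\end{equation}
We have $M=1$ only when $B=3$ and $U=1$, and then $\Gamma$ is taken to be $N$. We show in Theorem \ref{mainTheorem} that, for almost every channel,
\[
  \frac{1}{2^{14} K^5\, \Gamma} \leq \varepsilon \leq \frac{4K^2}{\Gamma}.
\]
For $L=N$, the Cadambe--Jafar exponent is thus optimal. For $L<N$ a second exponent appears. Raising the processing gain above the number of paths continues to reduce the order of the loss until $N$ reaches $L^{M/(M-1)}$, and not beyond. In particular, three single-user cells approach $d_{\max}$ with three paths, while every larger network stays a fixed distance from $d_{\max}$ for fixed $L$, however long its sequences are. We are not aware of an earlier converse in terms of $L$ that holds for all $N$.

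We then solve Problem II for $L=N$. Theorem \ref{largeTheorem} gives
\[
  d \leq 1+4\sqrt{K \ln 9 + \ln N}.
\]
For $U=1$ it follows that $\ln N$ must be of order $K^2$ if $d$ is to be a fixed fraction of $K$. More generally, $d$ is within absolute constants of $\min\{B,\sqrt{\ln N}\}$ whenever $K \leq \ln N$.

Several ideas are borrowed. Sequences formed from monomials in the channel gains are due to \cite{CadJaf}. Channels made of pure delays, which we use as test cases, are treated by Grokop and others \cite{GroTseYat}. The reduction of alignment to a subspace that is nearly invariant under several commuting matrices underlies \cite{BreTse} and \cite{LiOzg}. Etkin and Ordentlich \cite{EtkOrd} applied sumset inequalities to interference channels with rational gains. The inequality we need is a linear form of Pl\"unnecke's, for which see Petridis \cite{Pet} and Lecouvey \cite{Lec}. For Problem II we rescale the sequences by the method of Kempf and Ness \cite{KemNes}; Forster \cite{For} used such a rescaling to turn a frame into a tight frame. Bounding dimensions through traces of projections goes back to Welch \cite{Wel}, and was combined with a spectral gap by Lubotzky and Zelmanov \cite{LubZel}.

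Section \ref{Preliminaries} defines allocations and normalizes the channels. Section \ref{Growth} contains the two algebraic tools. Section \ref{Assignments} gives the algorithm that assigns sequences, and Section \ref{numberOfSequences} shows that its loss has the least possible order. Section \ref{largeNetworks} treats Problem II, and Section \ref{conclusions} lists what is left open.

\section{Preliminaries and Problem Statements}
\label{Preliminaries}

Let $n=NT$. We identify a function $f$ on $\Omega$ with the matrix $\mathrm{diag}\{f(x)\} \otimes I_T$ acting on $\C^n$. All such matrices commute. We assume that no $h_{ik}$ vanishes on $\Omega$, which is true for almost every channel. A pair $(i,k)$ is {\em direct} if $k \in i$, and {\em cross} otherwise.

\begin{definition}
\label{allocation}
An {\em allocation} consists of subspaces $V_k$ and $W_i$ of $\C^n$, one for each user and one for each base station, such that
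\begin{align}
  h_{ik} V_k &\subset W_i \quad \mbox{for every cross pair } (i,k), \label{crossCondition} \\
  \C^n &= W_i \oplus \bigoplus_{k \in i} h_{ik} V_k \quad \mbox{for every } i. \label{directCondition}
\end{align}
With $m_k = \dim V_k$ and $m=\sum_k m_k$, its {\em load} is $m/n$. The supremum of the load over all $T$ and all allocations is denoted by $d$.
\end{definition}

Here $V_k$ is the span of the sequences of user $k$, and $W_i$ is the null space of the filter bank at base station $i$. An allocation yields the sum rate $(m/n)\log \mathrm{SNR}+O(1)$ per chip.

No other fixed set of sequences does better if other cells are treated as noise. Indeed, the coefficient of $\log \mathrm{SNR}$ at a base station is the dimension of its own signals modulo the interference space. Keep only a set of its own sequences that forms a basis of this quotient. This can only shrink the interference elsewhere, and what remains is an allocation. Problems I and II therefore ask for $d$.

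For a cross pair let $\delta_{ik} = \dim W_i - m_k$, which is nonnegative by (\ref{crossCondition}). Each base station lies in $(B-1)U$ cross pairs, and each user in $B-1$. Since $\dim W_i = n-\sum_{k \in i} m_k$,
\begin{equation}
\label{slack}
  \Delta \stackrel{\Delta}{=} \sum_{(i,k)\ \mathrm{cross}} \delta_{ik}
  = (B-1)\big(Kn-(U+1)m\big)
  = (B-1)Kn \left(1-\frac{m/n}{d_{\max}}\right).
\end{equation}
In particular $d \leq d_{\max}$.

The cross pairs are the edges of a bipartite graph on the base stations and the users. The graph is connected because $B \geq 3$. It has $K(B-1)$ edges and $K+B$ vertices, so exactly $M$ edges $e_1,\cdots,e_M$ lie outside a spanning tree. If $M>1$, the graph contains a cycle of length four, formed by base stations 1 and 2 and any two users outside these cells. In that case we choose the tree to contain three edges $f,e',f'$ of this cycle, in this order, and let $e_1$ be the fourth.

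Working outward from a root, choose rational functions $\alpha_i$ and $\beta_k$, each a product of powers of the tree gains, such that $h_{ik}=\alpha_i\beta_k$ on every edge of the tree. The {\em normalized gains} are
\[
  g_{ik} = \frac{h_{ik}}{\alpha_i \beta_k}.
\]
They equal 1 on the tree. Replacing $V_k$ by $\beta_k V_k$ and $W_i$ by $\alpha_i^{-1}W_i$ turns an allocation for the $h_{ik}$ into one for the $g_{ik}$, and conversely. We call $t_j=g_{e_j}$, $1 \leq j \leq M$, the {\em loop gains}. A {\em word} of length $r$ is a product of $r$ loop gains, with repetitions allowed. Let $\A^r$ be the linear span of the words of length at most $r$, including the empty word 1.

Suppose the tree path from $i$ to $k$ has edges $f_1,\cdots,f_{2s-1}$. Then
\begin{equation}
\label{pathFormula}
  g_{ik} = h_{ik}\, \frac{h_{f_2} h_{f_4} \cdots h_{f_{2s-2}}}{h_{f_1} h_{f_3} \cdots h_{f_{2s-1}}}.
\end{equation}
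Let $q$ be the product of all the $K+B-1$ tree gains. By (\ref{pathFormula}), $q\,g_{ik}$ is a product of $K+B-1$ gains, and hence
\begin{equation}
\label{degreeBound}
  q \mbox{ and } q\,g_{ik} \mbox{ are polynomials of degree at most } 2K(L-1).
\end{equation}
When $M>1$ we also have $t_1=h_{e_1}h_{e'}/(h_f h_{f'})$.

One principle will be used repeatedly. Suppose that the entries of a matrix are rational functions of the taps. If the matrix is defined and has rank $\rho$ at one {\em test channel}, then it has rank at least $\rho$ at almost every channel, because some minor of order $\rho$ is a nonzero rational function.

\section{Growth of a Subspace under Commuting Matrices}
\label{Growth}

If $\A$ is a space of matrices and $V$ is a subspace, $\A V$ denotes the span of the vectors $av$ with $a \in \A$ and $v \in V$. The first proposition says that slow growth in one step persists on a large part of $V$. It is a variant of the results in \cite{Pet} and \cite{Lec}, and the proof follows Petridis.

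\begin{proposition}
\label{Plunnecke}
Let $\eta>0$, and let $V \subset \C^n$ satisfy $\dim \A^1 V \leq (1+\eta)\dim V$. Then there is a subspace $X \subset V$ with $\dim X \geq \frac12 \dim V$ and
\[
  \dim \A^r X \leq (1+2\eta)^r \dim X \quad \mbox{for every } r \geq 0. \qquad \Box
\]
\end{proposition}

\begin{IEEEproof}
For a subspace $Y$ put $\phi(Y)=\dim \A^1 Y-(1+2\eta)\dim Y$. We have $\A^1(Y+Y')=\A^1Y+\A^1Y'$ and $\A^1(Y\cap Y') \subset \A^1Y \cap \A^1Y'$. Therefore
\begin{equation}
\label{submodular}
  \phi(Y+Y')+\phi(Y \cap Y') \leq \phi(Y)+\phi(Y').
\end{equation}
Every word $w$ is invertible and commutes with $\A^1$, so $\phi(wY)=\phi(Y)$.

Let $X$ minimize $\phi$ among the subspaces of $V$. Since $X \subset \A^1X$,
\[
  -2\eta \dim X \leq \phi(X) \leq \phi(V) \leq -\eta \dim V.
\]
This gives $\dim X \geq \frac12\dim V$ and $\phi(X) \leq 0$.

For any subspace $Y$ and any word $w$, we can write $Y \cap wX=wX'$ with $X' \subset X$. Minimality gives $\phi(X') \geq \phi(X)$, and (\ref{submodular}) then gives $\phi(Y+wX) \leq \phi(Y)$. Starting from $Y=X$ and adding the words of length at most $r$ one at a time, we get $\phi(\A^rX) \leq 0$. This says that $\dim \A^{r+1}X \leq (1+2\eta)\dim \A^rX$.
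\end{IEEEproof}

Interference is aligned when a subspace is nearly invariant under the loop gains. Signals are separable when a direct gain moves that subspace off itself. The next proposition sets these two demands against each other, and is the source of both exponents in (\ref{MandGamma}).

\begin{proposition}
\label{Quotient}
Let $g$ be the normalized gain of a direct pair. Let $J$ be a positive integer, and put $p=\lceil \Gamma \rceil$ and $r=17JKMp$. For almost every channel there exist $a,a' \in \A^r$ such that $a=ga'$ on $\Omega$, and $a'$ vanishes at no more than $N/J$ points of $\Omega$. $\hfill \Box$
\end{proposition}

The proof is in Appendix \ref{proofOfQuotient}. When $N$ is small, short words already span all the functions on $\Omega$. When $N$ is large they do not, but they fill more than half of a space of rational functions of bounded degree. Two subspaces that are so large must intersect.

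\section{Sequence Assignments}
\label{Assignments}

We now assign sequences with $T=1$. Assume that $\Gamma>4K^2$, since the bound we are after is empty otherwise. As in \cite{CadJaf}, the sequences are words in the loop gains. The difference is that the powers of $t_1$ run much further than the others, and carry the sequences beyond the memory of the channel.

\begin{algorithm}
\label{mainAlgorithm}
Problem I
\begin{itemize}
\item {\bf Initialization}: Set $p \leftarrow \lfloor \Gamma/2 \rfloor$, $R \leftarrow p^{M-1}$, and $u \leftarrow \lfloor N/((U+1)R) \rfloor$.
\item {\bf Step 1}: ({\it Common sequence set}). Let $\mathcal{S}$ be the set of words $t_1^{j_1}\cdots t_M^{j_M}$ with $0 \leq j_1 \leq u-2$, and $0 \leq j_l \leq p-2$ for $l \geq 2$.
\item {\bf Step 2}: ({\it Users}). Give user $k$ the sequences $\big(w(x)/\beta_k(x)\big)_{x \in \Omega}$ for $w \in \mathcal{S}$.
\item {\bf Step 3}: ({\it Base stations}). Let $\mathcal{S}^+$ be the set of words with $0 \leq j_1 \leq u-1$, and $0 \leq j_l \leq p-1$ for $l \geq 2$. Base station $i$ nulls the vectors $\big(\alpha_i(x)w(x)\big)_{x \in \Omega}$ for $w \in \mathcal{S}^+$. $\hfill \Box$
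\end{itemize}
\end{algorithm}

\begin{example}
Let $B=3$ and $U=1$, so that $M=R=1$. Each user receives $\lfloor N/2 \rfloor-1$ sequences, which are filtered powers of the single loop gain. The load tends to $d_{\max}=3/2$ as $N$ grows, for any $L \geq 3$. If instead $B=4$, then $M=5$. The powers of $t_2,\cdots,t_5$ stop at about $L^{1/4}$, and the loss reaches the order $L^{-1/4}$ when $N$ is about $L^{5/4}$. $\hfill \Box$
\end{example}

\begin{proposition}
\label{correctness}
For almost every channel, Algorithm \ref{mainAlgorithm} yields an allocation of load at least $d_{\max}(1-4K^2/\Gamma)$. $\hfill \Box$
\end{proposition}

\begin{IEEEproof}
We work with the normalized gains.

{\em Alignment}: A cross gain is either 1 or a loop gain, so it maps $\mathcal{S}$ into $\mathcal{S}^+$. This gives (\ref{crossCondition}).

{\em Separation}: Fix a cell $i$. We must show that the words in $\mathcal{S}^+$, together with the functions $g_{ik}w$ for $k \in i$ and $w \in \mathcal{S}$, are linearly independent on $\Omega$. The span of $\mathcal{S}^+$ can then be enlarged to a space $W_i$ that satisfies (\ref{directCondition}).

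Take the following test channel. The tree gains are 1, so that $g_{ik}=h_{ik}$. The loop gains are $t_1=z^{(U+1)R}$ and $t_l=z^{p^{l-2}}$ for $l \geq 2$. The $v$th user of each cell has direct gain $z^{vR}$, for $v=1,\cdots,U$.

These polynomials have degree at most $(U+1)R$, and we check that this is at most $L-1$. If $M=1$, then $(U+1)R=2$. If $M>1$, then $M-1 \geq U+1$ by (\ref{MandGamma}), and
\[
  (U+1)R \leq (U+1)\,2^{-(M-1)}L \leq L/2 .
\]

At the test channel the functions in question are powers of $z$ with exponents
\[
  (U+1)Rj_1+vR+\sum_{l \geq 2} j_l\, p^{l-2},
\]
where $v=0$ for the words of $\mathcal{S}^+$. The last sum lies in $[0,R)$ and determines $j_2,\cdots,j_M$. The exponents are therefore distinct, and they are smaller than $(U+1)Ru \leq N$. Such powers are independent on $\Omega$. Independence follows for almost every channel.

{\em Load}: We have $R/N \leq 1/p$, because $p^M \leq N$. Each user therefore has
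\[
  (u-1)(p-1)^{M-1}
  \geq \frac{N}{U+1}\left(1-\frac{2(U+1)}{p}\right)\left(1-\frac1p\right)^{M-1}
  \geq \frac{N}{U+1}\left(1-\frac{M+2U+1}{p}\right)
\]
sequences. Finally, $M+2U+1 \leq K^2$ and $p \geq \Gamma/4$.
\end{IEEEproof}

\section{Number of Sequences}
\label{numberOfSequences}

We now show that no allocation, over any number of symbols, has a loss of smaller order.

\begin{thm}
\label{mainTheorem}
Let $B \geq 3$, $U \geq 1$ and $3 \leq L \leq N$, and let $\Gamma$ be given by (\ref{MandGamma}). For almost every channel,
\[
  \frac{1}{2^{14}K^5\,\Gamma} \;\leq\; 1-\frac{d}{d_{\max}} \;\leq\; \frac{4K^2}{\Gamma}.
\]
The upper bound is met with $T=1$. $\hfill \Box$
\end{thm}

\begin{IEEEproof}
The upper bound is Proposition \ref{correctness}. For the lower bound, let $g$ be the normalized direct gain of a user in cell 1. Apply Proposition \ref{Quotient} with $J=8(U+1)$, so that
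\[
  r=136(U+1)KM\lceil \Gamma \rceil .
\]
Fix a channel for which $a$ and $a'$ exist. This condition does not involve $T$. Take any $T$ and any allocation for the normalized gains. We claim that
\begin{equation}
\label{claim}
  \Delta \geq \frac{n}{10(U+1)r}.
\end{equation}
Suppose that this fails.

{\em A common subspace}: Let $V$ be the intersection of all the $V_k$ and $W_i$, and let $\widetilde V$ be their sum. Build both by adding the vertices of the tree one at a time, each joined to an earlier vertex. Across a tree edge $(i,k)$ we have $V_k \subset W_i$, with codimension $\delta_{ik}$. If the new vertex is a base station, the intersection is unchanged and the dimension of the sum rises by at most $\delta_{ik}$. If it is a user, the sum is unchanged and the dimension of the intersection falls by at most $\delta_{ik}$. Hence
\[
  \dim \widetilde V \leq \dim V+\Delta .
\]
By (\ref{directCondition}), $n \leq (U+1)\dim\widetilde V$. Since (\ref{claim}) fails,
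\[
  \dim V \geq \frac{n}{2(U+1)} \qquad \mbox{and} \qquad \Delta \leq \frac{\dim V}{5r}.
\]

{\em Slow growth}: If $e_j=(i,k)$, then $t_jV \subset g_{ik}V_k \subset W_i \subset \widetilde V$. Thus $\A^1V \subset \widetilde V$, and Proposition \ref{Plunnecke} applies with $\eta=1/(5r)$. It gives $X \subset V$ with
\begin{equation}
\label{slow}
  \dim X \geq \frac{n}{4(U+1)}, \qquad
  \dim \A^rX \leq e^{2/5}\dim X<\frac32 \dim X .
\end{equation}

{\em Fast growth}: We have $X \subset W_1$, while $gX \cap W_1=\{0\}$ by (\ref{directCondition}). So $X+gX$ has dimension $2\dim X$. The null space of $a'$ in $\C^n$ has dimension at most $n/J$, which is at most $\frac12\dim X$. Therefore
\[
  \dim \A^rX \geq \dim (a'X+aX)=\dim a'(X+gX) \geq \frac32\dim X .
\]
This contradicts (\ref{slow}) and proves (\ref{claim}).

Combining (\ref{claim}) with (\ref{slack}), we get
\[
  1-\frac{m/n}{d_{\max}} \geq \frac{1}{1360\,(U+1)^2(B-1)K^2M\lceil\Gamma\rceil}
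  \geq \frac{1}{10880\,K^5\,\Gamma},
\]
where we used $U+1 \leq 2U$, $M \leq KB$, $\lceil\Gamma\rceil \leq 2\Gamma$ and $UB=K$.
\end{IEEEproof}

For a fixed network, a loss of at most $\varepsilon$ thus calls for a processing gain of order $\varepsilon^{-M}$ and a number of paths of order $\varepsilon^{-(M-1)}$. These orders are also sufficient.

{\em Remark}: The cyclic prefix plays no part in the converse. A block that is followed by $L-1$ silent chips undergoes a cyclic convolution. When $M>1$, the bound $2^{-14}K^{-5}L^{-1/(M-1)}$ on the loss therefore applies to linear transmissions of any finite duration over the underlying intersymbol interference channels.

\section{Large Networks and a Welch Bound}
\label{largeNetworks}

In this section $L=N$, so that the values $h_{ik}(x)$ may be regarded as the free parameters of the channel. We view an $n \times n$ matrix $P$ as an array of $T \times T$ blocks $P(x,y)$, with $x,y \in \Omega$.

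We would like to bound $d$ by examining a single well-chosen channel. The obstacle is that (\ref{directCondition}) may be lost when generic channels tend to a special one. The next proposition replaces it with a balance condition that survives the limit. It is proved in Appendix \ref{proofOfBalance}.

\begin{proposition}
\label{Balance}
Let $L=N$, and fix $T$ and $m_1,\cdots,m_K$. Suppose that allocations with these dimensions exist for a set of channels of positive measure. Then for {\em every} channel there are orthogonal projections $P_k$ of rank $m_k$, and $Q_i$ of rank $\sum_{k \in i}m_k$, such that
\begin{enumerate}
\item $Q_ih_{ik}P_k=0$ for every cross pair $(i,k)$;
\item $\sum_k P_k(x,x)=\sum_i Q_i(x,x)$ for every $x \in \Omega$. $\hfill \Box$
\end{enumerate}
\end{proposition}

\begin{thm}
\label{largeTheorem}
Let $L=N$. For almost every channel,
\[
  \frac{1}{15}\min\left\{B,\sqrt{\ln N}\right\} \;\leq\; d \;\leq\; 1+4\sqrt{K\ln 9+\ln N}.
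\]
In particular, if $K \leq \ln N$, then $d \leq 8\min\{B,\sqrt{\ln N}\}$. If $U=1$ and $d \geq \gamma K \geq 1$, then
\[
  \ln N \geq \frac{(\gamma K-1)^2}{16}-K\ln 9 . \qquad \Box
\]
\end{thm}

\begin{IEEEproof}
The last two statements follow from the upper bound and $d \leq d_{\max}<B$.

{\em A channel with small correlations}: Let the cross gains $h_{ik}(x)$ be independent uniform signs. For $x \neq y$, let $C^{xy}$ be the $B \times K$ matrix with entries $h_{ik}(x)h_{ik}(y)$ at the cross pairs and zeros at the direct pairs. Its nonzero entries are independent uniform signs. For real unit vectors $v$ and $w$, Hoeffding's inequality gives
\[
  \Pr\{v^tC^{xy}w \geq \tau\} \leq e^{-\tau^2/2}.
\]
The two unit spheres have $\frac14$-nets with at most $9^K$ points each. The operator norm of $C^{xy}$ is at most twice the maximum of $v^tC^{xy}w$ over these nets \cite[Ch.~4]{Ver}. Take $\tau=2\sqrt{K\ln 9+\ln N}$. Then ${N \choose 2}9^{2K}e^{-\tau^2/2}<1$, so some choice of signs satisfies
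\[
  \|C^{xy}\| \leq \lambda \stackrel{\Delta}{=} 4\sqrt{K\ln 9+\ln N} \quad \mbox{for all } x \neq y.
\]

{\em The Welch bound}: Let $T,m_1,\cdots,m_K$ be as in Proposition \ref{Balance}, and apply that proposition to the channel just found. Write $\langle P,Q\rangle=\tr PQ^*$, and let $\|\cdot\|_2$ be the associated norm. The total squared correlation across cells vanishes, that is,
\begin{equation}
\label{TSC}
  0=\sum_{(i,k)\ \mathrm{cross}} \tr \big(Q_ih_{ik}P_kh_{ik}^*\big)
   =\sum_{x,y}\ \sum_{(i,k)\ \mathrm{cross}} h_{ik}(x)h_{ik}(y)\,\langle P_k(x,y),Q_i(x,y)\rangle .
\end{equation}

Consider first the terms with $x=y$, and put $\bar P(x)=\sum_kP_k(x,x)$. If the direct pairs were included, these terms would add up to $\sum_x\|\bar P(x)\|_2^2$, by the balance condition. This is at least $m^2/n$ by the Cauchy--Schwarz inequality, since $\sum_x\tr\bar P(x)=m$. The direct pairs account for at most $m$, since $0 \preceq Q_i(x,x) \preceq I_T$ and $P_k(x,x) \succeq 0$. So the terms of (\ref{TSC}) with $x=y$ add up to at least $m^2/n-m$.

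The sum of the terms with $x \neq y$ has modulus at most
\[
  \lambda\sum_{x \neq y}\Big(\sum_k\|P_k(x,y)\|_2^2\Big)^{1/2}\Big(\sum_i\|Q_i(x,y)\|_2^2\Big)^{1/2}
  \leq \lambda\Big(\sum_k\|P_k\|_2^2\Big)^{1/2}\Big(\sum_i\|Q_i\|_2^2\Big)^{1/2}=\lambda m .
\]
Hence $m/n \leq 1+\lambda$. There are only countably many choices of $T,m_1,\cdots,m_K$, so $d \leq 1+\lambda$ for almost every channel.

{\em Achievability}: This is again the method of \cite{CadJaf}. Let $J$ be the integer part of $\min\{B,\sqrt{\log_4N}\}$. If $J \leq 1$, the bound follows from $d \geq 1$. Otherwise activate one user in each of $J$ cells, so that each active base station sees $J-1$ cross gains.

Give every active user those monomials in the active cross gains that have total degree at most $J-2$ in the gains of each base station. There are $\mu={2J-3 \choose J-1}^J$ of them. The interference at a base station lies in the span of the monomials for which its own degree bound is raised to $J-1$. There are $2\mu$ of these, because ${2J-2 \choose J-1}=2{2J-3 \choose J-1}$. The desired signals are $\mu$ further monomials, each containing the direct gain.

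Distinct monomials are linearly independent functions. So these $3\mu$ monomials are independent on any given $3\mu$ frequencies, for almost every channel. Since $3\mu \leq 4^{J^2} \leq N$, disjoint groups of $3\mu$ frequencies cover at least half of $\Omega$. Using the construction on each group gives
\[
  d \geq \frac{J}{6} \geq \frac{1}{12}\min\left\{B,\sqrt{\log_4N}\right\},
\]
which implies the stated bound.
\end{IEEEproof}

{\em Remark}: For $L=N$, Theorems \ref{mainTheorem} and \ref{largeTheorem} also hold when the gains $h_{ik}(x)$ and the sequences are real, as in \cite{LiOzg}. A real allocation extends to a complex one. The exceptional channels lie in countably many proper algebraic sets, which meet the real channels in a set of measure zero. Both constructions give real sequences for real gains.

\section{Concluding Remarks}
\label{conclusions}

In a single cell, a small orthogonal set of sequences loses nothing \cite{SunPad}. In a network of three or more cells, we found that the loss of the best sequence set has order $\max\{N^{-1/M},L^{-1/(M-1)}\}$, where $M$ counts the independent loops in the interference graph. For $K$ single-user cells with $L=N$, a constant fraction of the ideal load needs a processing gain exponential in $K^2$. The great length of the known alignment sequences is therefore inherent in the problem. Spreading over more symbols does not remove it.

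Our results concern linear allocations and the coefficient of $\log \mathrm{SNR}$. They do not limit nonlinear schemes, such as alignment on the real line \cite{Mot}, which draw on the precision of the gains in place of their number.

Three questions remain. The two bounds in Theorem \ref{mainTheorem} differ by a polynomial in $K$, and the leading constant is unknown. Theorem \ref{largeTheorem} does not give the order of $d$ when $K$ is much larger than $\ln N$. Finally, that theorem assumes $L=N$, and we do not know whether $\ln L$ can replace $\ln N$ when the sequences are much longer than the channel.

\appendices

\section{Proof of Proposition \ref{Quotient}}
\label{proofOfQuotient}

\begin{IEEEproof}
We use the following fact about greedy expansions. Let $1=\nu_1 \leq \cdots \leq \nu_s$ be integers with $\nu_{j+1} \leq p\,\nu_j$. Then every integer in $[0,Y)$ is a sum of at most $(s-1)p+Y/\nu_s$ of the $\nu_j$, with repetitions allowed.

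{\em Case (a): $N<16JKMp(L-1)$.} Take a test channel with tree gains 1 and loop gains $t_j=z^{\nu_j}$, where $\nu_j=\min\{p^{j-1},L-1\}$.

If $\nu_M=L-1$, then $N/\nu_M<16JKMp$. Otherwise $\nu_M=p^{M-1}<L-1$. This forces $\Gamma=N^{1/M}$, and so $N/\nu_M \leq p$. In both cases each of $1,z,\cdots,z^{N-1}$ is a word of length at most $Mp+16JKMp \leq r$.

The words of length at most $r$ thus span all the functions on $\Omega$ at the test channel, and hence at almost every channel. Take $a'=1$ and $a=g$.

{\em Case (b): $N \geq 16JKMp(L-1)$.} Then $N>\Gamma L$. If $\Gamma$ were $N^{1/M}$, we would have $N=\Gamma\cdot\Gamma^{M-1} \leq \Gamma L$. So $M>1$ and $p^{M-1} \geq L$. In this case we treat words as rational functions of $z$, and restrict them to $\Omega$ only at the end.

Let $\ell$ be the largest even integer not exceeding $L-1$. Since $L \geq 3$, we have $\ell \geq \frac23(L-1)$. Take the test channel in which $h_{e_1}=h_{e'}=z^{\ell}$, the other tree gains are 1, and
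\[
  h_{e_j}=z^{\nu_j}, \qquad \nu_j=\min\{p^{j-2},\ell\}, \qquad 2 \leq j \leq M.
\]
By (\ref{pathFormula}),
\[
  t_1=z^{2\ell}, \qquad t_j=z^{\nu_j+\sigma_j\ell} \quad \mbox{with } \sigma_j \in \{-1,0,1\}, \quad 2 \leq j \leq M.
\]
The exponent of $t_j^2$ is congruent to $2\nu_j$ modulo $2\ell$, and the exponent of $t_2$ is odd.

As $\ell/\nu_M \leq p$, every integer in $[0,\ell)$ is a sum of at most $(M-1)p$ of the numbers $\nu_2,\cdots,\nu_M$. Products of at most $(M-1)p$ of the squares $t_j^2$ therefore reach every even residue modulo $2\ell$. One further factor $t_2$ gives every odd residue. Fix words $w_1,\cdots,w_{2\ell}$, each of length less than $2Mp$, whose exponents at the test channel are distinct modulo $2\ell$.

Put $s=6KMp$. For a general channel, let $\E$ be the span of the rational functions
\begin{equation}
\label{basis}
  t_1^{\,j}\,w_l, \qquad 0 \leq j<s, \quad 1 \leq l \leq 2\ell .
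\end{equation}
These words have length at most $s+2Mp \leq r$. Let
\[
  \pi=(h_fh_{f'})^{s-1}\,q^{2Mp}.
\]
Recall that $t_1=h_{e_1}h_{e'}/(h_fh_{f'})$. Each $w_l$ and each $gw_l$ is a product of at most $2Mp$ normalized gains. By (\ref{degreeBound}), every element of $\pi\E+\pi g\E$ is a polynomial of degree at most
\begin{equation}
\label{degreeOfE}
  2(L-1)(s-1)+4KMp(L-1)=(16KMp-2)(L-1).
\end{equation}
Consequently
\[
  \dim(\E+g\E)<16KMp(L-1).
\]

At the test channel the functions (\ref{basis}) are distinct powers of $z$, so they are linearly independent. After multiplication by $\pi$, their coefficients are polynomials in the taps. They are therefore independent for almost every channel, and then
\[
  \dim\E+\dim g\E=4\ell s \geq 16KMp(L-1).
\]
The sum $\E+g\E$ cannot be direct. So there is a nonzero $a' \in \E$ for which $a=ga'$ also lies in $\E$.

The polynomial $\pi$ has no zero in $\Omega$. The polynomial $\pi a'$ is nonzero, and by (\ref{degreeOfE}) its degree is less than $16KMp(L-1) \leq N/J$. Hence $a'$ has at most $N/J$ zeros in $\Omega$.
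\end{IEEEproof}

\section{Proof of Proposition \ref{Balance}}
\label{proofOfBalance}

\begin{IEEEproof}
Let the columns of $S_k$ be a basis of $V_k$, and let $F_i$ be a matrix of full row rank with null space $W_i$. Conditions (\ref{crossCondition}) and (\ref{directCondition}) read
\begin{equation}
\label{matrixForm}
  F_ih_{ik}S_k=0 \quad (k \notin i), \qquad \det\big(F_i\,[h_{ik}S_k]_{k \in i}\big) \neq 0 .
\end{equation}
These are polynomial equations and inequations. By Chevalley's theorem, the projection of a constructible set is constructible \cite[Theorem~3.16]{Har}. So the channels for which (\ref{matrixForm}) is solvable form a constructible set. A constructible set of positive measure contains the complement of a proper algebraic set, and is therefore dense.

Fix a channel in this set and a solution of (\ref{matrixForm}). Let $G$ be an invertible block diagonal matrix, with one $T \times T$ block for each frequency. It commutes with every $h_{ik}$. The matrices $GS_k$ and $F_iG^{-1}$ therefore solve (\ref{matrixForm}) as well, with the same determinants. Define
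\[
  \psi(G)=\sum_k\ln\det\big((GS_k)^*(GS_k)\big)+\sum_i\ln\det\big((F_iG^{-1})(F_iG^{-1})^*\big).
\]

We first show that $\psi$ is bounded below. Write $GS_k=\widetilde S_kR_k$ and $F_iG^{-1}=R'_i\widetilde F_i$, where $R_k$ and $R'_i$ are square, $\widetilde S_k$ has orthonormal columns, and $\widetilde F_i$ has orthonormal rows. Then
\[
  \prod_i\big|\det\big(F_i[h_{ik}S_k]_{k \in i}\big)\big|^2
  =e^{\psi(G)}\prod_i\big|\det\big(\widetilde F_i[h_{ik}\widetilde S_k]_{k \in i}\big)\big|^2 .
\]
The left side is a positive constant. The last product is at most $\max_{i,k}\|h_{ik}\|^{2m}$, by Hadamard's inequality. So $\inf\psi>-\infty$.

Let $P_k$ and $Q_i$ be the orthogonal projections onto the column spaces of $GS_k$ and $(F_iG^{-1})^*$. They satisfy $Q_ih_{ik}P_k=0$ for cross pairs. Let $D$ be the block diagonal part of $\sum_kP_k-\sum_iQ_i$. Take a Hermitian block diagonal matrix $X$ with $\|X\|_2=1$, and move along the curve $e^{\tau X}G$. With the projections evaluated on this curve,
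\begin{align*}
  \frac{d\psi}{d\tau} &= 2\,\tr X\Big(\sum_kP_k-\sum_iQ_i\Big), \\
  \frac{d^2\psi}{d\tau^2} &= 4\sum_k\|(I-P_k)XP_k\|_2^2+4\sum_i\|(I-Q_i)XQ_i\|_2^2 \;\leq\; 4(K+B).
\end{align*}
If $D \neq 0$, the choice $X=-D/\|D\|_2$ and $\tau=\|D\|_2/(2(K+B))$ lowers $\psi$ by at least $\|D\|_2^2/(2(K+B))$. Hence
\[
  \|D\|_2^2 \leq 2(K+B)\big(\psi(G)-\inf\psi\big),
\]
and $D$ can be made as small as we please by the choice of $G$.

Now take an arbitrary channel, and a sequence of solvable channels that converges to it. For the $j$th of these, choose projections as above with $\|D\|_2 \leq 1/j$. The orthogonal projections of a given rank form a compact set, so along a subsequence all the $P_k$ and $Q_i$ converge. The limits have the required ranks and satisfy both conditions.
\end{IEEEproof}

\end{document}
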